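\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\sgn}{sgn}
\title{Optimal bounds for the number of small values of a binary quadratic form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $Q$ be a real binary quadratic form of discriminant $1$. We count the primitive solutions of $|Q|<\delta$ of norm at most $\rho$ along an irrational isotropic ray. The estimates of Choudhuri and Dani are proved with best possible constants. For every $\delta\le\frac12$ we determine the least $C(\delta)$ such that the count is at most $C(\delta)\log\rho+O(1)$ for all $Q$. For large $\delta$ we give an asymptotic formula valid for every form, and a two-term expansion of $C(\delta)$.
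\end{abstract}

\section{Introduction}

Let $Q(x,y)=(ax+by)(cx+dy)$, where $a,b,c,d$ are real, $ad-bc=1$, $b\ne0$ and $\xi=a/b$ is irrational. The word \emph{form} will always refer to such a $Q$. Given $\delta,\kappa>0$, we study the growth of the cardinality of
$$G(\rho)=\{(x,y)\in\mathbb Z^2\text{ primitive}\mid 0<|Q(x,y)|<\delta,\ cx+dy>\kappa,\ \|(x,y)\|\le\rho\}.$$
Choudhuri and Dani \cite{CD} estimated it for $\delta<1/\pi$, and Simmons \cite{S} strengthened their estimates, for $\delta\le\frac13$. Our aim is to find the optimal bounds.

The nearest integer (Hurwitz) algorithm gives an expansion
$$\xi=a_0-\cfrac1{a_1-\cfrac1{a_2-\cdots}}$$
in which, for $j\ge1$, $|a_j|\ge2$, and $a_ja_{j+1}<0$ when $|a_j|=2$. Every such sequence of integers occurs (see \cite{S}). Let $q_n>0$ be the denominator of the $n$th convergent, and let $\alpha^-$ and $\alpha^+$ be the lower and upper limits of $\frac1n\sum_{j=1}^n\log|a_j|$. We put $g=\frac12(\sqrt5-1)$ and
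$$\ell^+(l)=\arsinh\tfrac l2,\qquad \ell^-(l)=\arcosh\tfrac l2\ \ (l\ge3),\qquad \ell^-(2)=\log\tfrac74 .$$
The function $\beta(l)=\ell^+(l)-\log l$ is decreasing, and $\beta(2)=0.188\ldots$.

\begin{theorem}\label{A}
Let $0<\delta\le\frac13$ and $k_\delta=\lceil\delta^{-1}+2-\frac{\sqrt5}2\rceil$. Let $e_n$ and $f_n$ be the numbers of $j\in[1,n]$ with $|a_j|\ge k_\delta$ and with $|a_j|\ge\delta^{-1}-\frac{\sqrt5}2$ respectively, and let $e=\liminf e_n/n$, $f=\limsup f_n/n$.

i) We have
$$\liminf_{\rho\to\infty}\frac{\#G(\rho)}{\log\rho}\ge\liminf_{n\to\infty}\frac{e_n}{\sum_{j=1}^n\ell^+(|a_j|)}\ge\frac{e}{\alpha^++(1-e)\beta(2)+e\beta(k_\delta)}.$$
For every $\delta$ and every possible pair $(\alpha^+,e)$ with $\alpha^+<\infty$, equality holds throughout for some form having that pair.

ii) Let $M=\max\{\log(1+\sqrt2),\ \alpha^--\log(3g^2)\}$. Then
$$\limsup_{\rho\to\infty}\frac{\#G(\rho)}{\log\rho}\le\min\Big\{\limsup_{n\to\infty}\frac{f_n}{\sum_{j=1}^n\ell^-(|a_j|)},\ \frac fM\Big\}.$$
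For no $\delta\le\frac15$ can $\log(1+\sqrt2)=0.881\ldots$ be increased, or $\log(3g^2)=0.136\ldots$ be decreased.
\end{theorem}

Upper bounds of this kind count partial quotients which may fail to give solutions. The principal result of the paper removes this loss in the bound valid for all forms. Let
$$C(\delta)=\sup_Q\ \limsup_{\rho\to\infty}\frac{\#G(\rho)}{\log\rho}.$$
For an integer $k\ge3$ define $u_0=0$, $u_1=1$, $u_{n+1}=ku_n-u_{n-1}$, and
$$\delta_{k,n}=\frac{u_pu_{n+1-p}+u_{p-1}u_{n-p}}{\sqrt{k^2u_n^2+4}},\qquad p=\lceil n/2\rceil,\quad n\ge1.$$
These numbers increase from $\delta_{k,1}=1/\sqrt{k^2+4}$ to the limit $1/\sqrt{k^2-4}$ (Proposition~\ref{periodic}). Hence the intervals in the following table partition $(0,\frac12]$.

\begin{theorem}\label{B}
For $0<\delta\le\frac12$ the value of $C(\delta)$ is as follows, where in the first two rows $k\ge5$ and $n\ge1$.
$$\renewcommand{\arraystretch}{1.3}
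\begin{array}{c|c|c}
\text{range of }\delta&C(\delta)&\text{word}\\\hline
(\delta_{k,n},\ \delta_{k,n+1}]&n/\arsinh(ku_n/2)&k^n\\
{}[1/\sqrt{k^2-4},\ 1/\sqrt{(k-1)^2+4}\,]&1/\arcosh(k/2)&k^\infty\\
(1/\sqrt{20},\ 2/\sqrt{65}\,]&1/\arsinh2&(4)\\
(2/\sqrt{65},\ 1/\sqrt{13}\,]&2/\arsinh8&(4,4)\\
(1/\sqrt{13},\ 11/\sqrt{1160}\,]&1/\arsinh\frac32&(3)\\
(11/\sqrt{1160},\ 3/\sqrt{85}\,]&3/\arsinh17&(3,4,3)\\
(3/\sqrt{85},\ 1/\sqrt8\,]&2/\arsinh\frac92&(3,3)\\
(1/\sqrt8,\ 1/\sqrt5\,]&1/\arsinh1&(2)\\
(1/\sqrt5,\ 1/2]&1/\arsinh\frac12&(1)
\end{array}$$
Moreover $\#G(\rho)\le C(\delta)\log\rho+O(1)$ for every form, and for each $\delta$ there is a form with $\#G(\rho)=C(\delta)\log\rho+O(1)$.
\end{theorem}

Terms $O(1)$ in estimates for the number of solutions may depend on $Q,\delta,\kappa$. The last column describes the period of an extremal $\xi$, as explained in \S3; as a word, $k^n$ means $k$ repeated $n$ times.

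For larger $\delta$ one partial quotient can account for many solutions. Let
$$\psi_u(m)=\sqrt{u^2m^2+4u}-\sqrt{\max(u^2m^2-4u,0)}$$
and, with $\varphi$ Euler's function and $\gamma$ Euler's constant,
$$\Psi(u)=\frac{12}{\pi^2}\Big(2\gamma-2\frac{\zeta'(2)}{\zeta(2)}-1-\log u\Big)+\sum_{m\ge1}\frac{\varphi(m)}m\Big(\psi_u(m)-\frac4m\Big).$$
We shall see that $\Psi$ has a maximum $\Psi^*$ on $(0,\infty)$, and that $\Psi^*>\frac32$.

\begin{theorem}\label{C}
There is an absolute constant $A$ such that for every form, every $\delta\ge\frac13$ and $q_n\le\rho<q_{n+1}$,
$$\Big|\#G(\rho)-\frac{12\delta}{\pi^2}\log q_n-\delta\sum_{j=1}^n\Psi\Big(\frac{|a_j|}\delta\Big)\Big|\le An\sqrt\delta\log(2+\delta)+O(1).$$
Further, as $\delta\to\infty$,
$$C(\delta)=\frac{12}{\pi^2}\delta+\Psi^*\frac{\delta}{\log\delta}+O\Big(\frac\delta{\log^2\delta}\Big).$$
\end{theorem}

\begin{remark}
In \cite[Theorem 1.1]{CD} the denominators are $\alpha^++3$ and $\max\{\frac14\log\frac95,\frac18\alpha^-\}$, and the thresholds defining $e$ and $f$ are $\delta^{-1}+1$ and $\delta^{-1}-\frac32$. The sharper thresholds in Theorem~\ref{A}, and the approach through convergents, are due to Simmons \cite[Theorem 4.1]{S}. His weights are $\log(l+g)$ and $\log(l-g^2)$. The weights $\ell^\pm$ are strictly better, except that $\ell^-(3)=\log(3-g^2)$. For $\delta=0.3$, for instance, \cite{CD} gives $C(\delta)\le6.80\ldots$ and \cite{S} gives $C(\delta)\le1.03\ldots$, while the true value is $0.83\ldots$.
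\end{remark}

\begin{remark}
Applied to $Q=-x(\xi x+y)$, Theorem~\ref{B} gives the optimal bound for the number of reduced fractions with $|\xi-p/q|<\delta/q^2$ and $q\le\rho$. Thus Hurwitz's inequality ($\delta=1/\sqrt5$) never has more than $\log\rho/\log(1+\sqrt2)+O(1)$ such solutions. For earlier counting results, for almost all $\xi$ and for $\xi$ of special Diophantine types, see \cite{L}. Our proof uses excluded words, as in the study of the Markoff spectrum \cite{CF}, and an auxiliary function like the sub-actions of ergodic optimization.
\end{remark}

\begin{remark}
We do not determine $C(\delta)$ exactly for $\delta>\frac12$, and we do not claim that $f/M$ is attained for every pair $(\alpha^-,f)$.
\end{remark}

\section{Solutions and convergents}

Write $X=cx+dy$ and $Y=ax+by$, so that $Q=XY$ and
$$|X(v)Y(w)-X(w)Y(v)|=|\det(v,w)|.$$
Note that $Y$ vanishes at no nonzero integral vector. By a \emph{solution} we mean a primitive $v\in\mathbb Z^2$ with $X(v)>1$ and $|Q(v)|<\delta$. Let $N(\rho)$ be the number of solutions with $X(v)\le\rho$.

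\begin{proposition}\label{reduce}
i) $N(2\rho)=N(\rho)+O(1)$ and $\#G(\rho)=N(\rho)+O(1)$.

ii) If $\delta\le\frac12$ and $v$ is a solution, then no integral $w$ linearly independent of $v$ satisfies $|X(w)|\le X(v)$ and $|Y(w)|\le|Y(v)|$.
\end{proposition}

\begin{proof}
For solutions with $\rho<X\le2\rho$ the quotients $Y/X$ lie in $(-\delta\rho^{-2},\delta\rho^{-2})$ and are at least $(2\rho)^{-2}$ apart. This gives the first estimate. The second follows, since $Y$ is bounded and $\|v\|\asymp X(v)$ on the region $X>\min(\kappa,1)$, $|Q|<\delta$. In (ii) we would have $|\det(v,w)|\le2|Q(v)|<1$.
\end{proof}

A \emph{chain} is a sequence of integral vectors $v_j$ such that $|\det(v_j,v_{j+1})|=1$, the $x_j=X(v_j)$ are positive and strictly increasing, and the $y_j=Y(v_j)$ strictly decrease in absolute value. Whenever the terms exist, we put
$$\epsilon_j=-\sgn(y_{j-1}y_j),\quad s_j=\epsilon_j\frac{x_{j-1}}{x_j},\quad t_j=-\frac{y_{j+1}}{y_j},\quad\lambda_j=\frac1{|Q(v_j)|}.$$
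Both $s_j$ and $t_{j-1}$ lie in $(-1,1)$ and have sign $\epsilon_j$, which we regard as standing between the positions $j-1$ and $j$. The determinant condition gives
\begin{equation}\label{lam}
\lambda_j=t_j+\frac1{|s_{j+1}|},\qquad\lambda_{j+1}=s_{j+1}+\frac1{|t_j|}.
\end{equation}
Since $x_{j-1}y_j-x_jy_{j-1}=-\sgn y_{j-1}$, at an interior position we have $v_{j+1}=b_jv_j+\epsilon_jv_{j-1}$ with an integer $b_j$, called the \emph{digit} at $j$. It follows that
\begin{equation}\label{rec}
s_{j+1}=\frac{\epsilon_{j+1}}{b_j+s_j},\qquad t_{j-1}=\frac{\epsilon_j}{b_j+t_j},\qquad\lambda_j=b_j+s_j+t_j .
\end{equation}
Relations (\ref{lam}) and (\ref{rec}) are preserved on reversing the order of the positions and interchanging $s$ and $t$.

We have $Y(q,-p)=b(q\xi-p)$ and $X(q,-p)=-q/b+d(q\xi-p)$. So if $p_j/q_j$ are the Hurwitz convergents of $\xi$, the vectors $v_j=-(\sgn b)(q_{j-1},-p_{j-1})$, for large $j$, form a chain with $x_j=q_{j-1}/|b|+o(1)$. In this \emph{Hurwitz chain}, $b_j=|a_j|$, $\epsilon_{j+1}=-\sgn(a_ja_{j+1})$ and $|t_j|<\frac12$. Also $q_j=b_jq_{j-1}+\epsilon_jq_{j-2}$, with $q_0=1$, $q_{-1}=0$. Since $1/(2-g^2)=g$, $1/(3-g^2)=g^2$, and $b_j=2$ implies $\epsilon_{j+1}=1$, induction gives
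\begin{equation}\label{ratio}
-g^2<\epsilon_{j+1}q_{j-1}/q_j<g .
\end{equation}
Similarly the regular convergents give the \emph{regular chain}, whose signs are all $+$ and whose digits are the regular partial quotients.

\begin{proposition}\label{conv}
The following hold with finitely many exceptions. If $\delta\le\frac12$, every solution is in the regular chain. If $\delta\le\frac13$, every solution is in the Hurwitz chain, and there
$$b_j\ge k_\delta\ \Longrightarrow\ v_j\text{ is a solution}\ \Longrightarrow\ b_j\ge\delta^{-1}-\tfrac{\sqrt5}2 .$$
\end{proposition}

\begin{proof}
Let $v=\pm(q,-p)$ be a solution with $q$ large. If $(q',p')\ne(q,p)$, $0<q'\le q$ and $|q'\xi-p'|\le|q\xi-p|$, then $q'<q$ and $|X(q',-p')|<X(v)$, contrary to Proposition~\ref{reduce}(ii). So $p/q$ is a best approximation of the second kind, and hence a regular convergent \cite[Theorem 16]{K}.

A regular convergent which is not a Hurwitz convergent is followed by the regular partial quotient $1$ (see \cite[Theorem 2.1]{S} and its proof). By (\ref{rec}) it has $\lambda<3$, so it is not a solution when $\delta\le\frac13$.

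In the Hurwitz chain, (\ref{rec}) and (\ref{ratio}) give $\lambda_j<b_j+g+\frac12+o(1)$, which yields the second implication as $b_j$ is an integer. For the first we may assume that some digit $b_i$ of the chain is at least $4$, since $k_\delta\ge4$. Then $|s_{i+1}|<\frac13<g^2$, and the induction giving (\ref{ratio}) shows that $s_j>-g^2$ for $j>i$. Hence $\lambda_j>b_j-g^2-\frac12=b_j-2+\frac{\sqrt5}2$.
\end{proof}

\begin{proposition}\label{denom}
We have $\sum_{j=1}^n\ell^-(|a_j|)\le\log q_n\le\sum_{j=1}^n\ell^+(|a_j|)$ and $q_n\gg(1+\sqrt2)^n$.
\end{proposition}

\begin{proof}
The operator norm of $\left(\begin{smallmatrix}l&\pm1\\1&0\end{smallmatrix}\right)$ is $\exp\ell^+(l)$, which gives the upper bound.

Let $E_j=q_j^2-q_{j-1}^2$ if $\epsilon_{j+1}=-1$, and $E_j=q_j^2$ otherwise. For the lower bound it suffices to show that $E_j\ge\omega^2E_{j-1}$, where $\omega=\exp\ell^-(b_j)$. Put $z=q_{j-2}/q_{j-1}$. If $b_j\ge3$ then $b_j=\omega+\omega^{-1}$, and the claim follows from $b_j^2-1\ge\omega^2$ when $\epsilon_j=1$, and from
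$$(b_j-z)^2-1-\omega^2(1-z^2)=(1+\omega^2)(z-\omega^{-1})^2$$
when $\epsilon_j=-1$. If $b_j=2$ then $E_j=q_j^2$, and the case $\epsilon_j=1$ is clear. When $\epsilon_j=-1$ we have $z<g^2$, so $(2-z)^2/(1-z^2)\ge(2-g^2)^2/(1-g^4)>\frac{49}{16}$.

The last assertion is Dupr\'e's classical bound. To prove it, note that $q_n=D_1$, where $D_{n+2}=0$, $D_{n+1}=1$ and $D_i=b_iD_{i+1}+\epsilon_{i+1}D_{i+2}$. As $\epsilon_{i+1}=-1$ forces $b_i\ge3$, downward induction gives $D_i\ge2D_{i+1}+D_{i+2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
For $q_n\le\rho<q_{n+1}$, Propositions \ref{reduce} and \ref{conv} give $e_{n+1}-O(1)\le\#G(\rho)\le f_n+O(1)$. The inequalities now follow from Proposition~\ref{denom}, since $\beta$ is decreasing and $\ell^-(l)\ge\log l-\log(3g^2)$ for all $l\ge2$.

A possible pair $(\alpha^+,e)$ has $\chi:=\alpha^+-(1-e)\log2-e\log k_\delta\ge0$. Take all signs $+$, and let the digits come in constant blocks of lengths $1,2,3,\dots$, with values $2$ or $k_\delta$, the latter having density $e$. After the $i$th block insert the digit $\lceil3\exp(\chi i)\rceil$. Then $\frac1n\sum_{j\le n}\log b_j\to\alpha^+$. Outside a set of $j$ of density zero, the distance from $j$ to the ends of its block tends to infinity, and (\ref{rec}) gives
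$$\lambda_j=\sqrt{b_j^2+4}+o(1),\qquad\log(x_{j+1}/x_j)=\ell^+(b_j)+o(1).$$
The second relation holds with bounded error for all $j$. Since $\sqrt8<\delta^{-1}$, the solutions have density $e$ in the chain. Also $\frac1n\log q_n\to\alpha^++(1-e)\beta(2)+e\beta(k_\delta)$. This gives equality in (i).

Now let $\delta\le\frac15$, so that $f_n$ counts neither $2$'s nor $3$'s. The above examples with $\chi=0$ and $f=e\to0$ show that $\log(1+\sqrt2)$ cannot be increased. The same construction with digits $3$ and $k_\delta$ and all signs $-$ gives, for any $\alpha^->\log3$ and all small $f>0$, a form with
$$\lim\frac{\#G(\rho)}{\log\rho}=\frac f{\alpha^--(1-f)\log(3g^2)-f(\log k_\delta-\ell^-(k_\delta))}.$$
Letting $f\to0$ completes the proof.
\end{proof}

\section{Periodic expansions and excluded words}

A \emph{word} $B=(c_1,\dots,c_r)$ is a string of digits with the sign $-$ between any two successive ones. We put
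$$M_B=\begin{pmatrix}c_1&-1\\1&0\end{pmatrix}\cdots\begin{pmatrix}c_{r-1}&-1\\1&0\end{pmatrix}\begin{pmatrix}c_r&1\\1&0\end{pmatrix}.$$
Let $B$ be one of the palindromes $(1)$, $(2)$, $(3,4,3)$, or $k^n$ with $k\ge3$. We have $\det M_B=-1$ and
$$M_{k^n}=\begin{pmatrix}u_{n+1}&u_n\\u_n&u_{n-1}\end{pmatrix},\qquad M_{(3,4,3)}=\begin{pmatrix}30&11\\11&4\end{pmatrix}.$$
Define $\mu=\mu_B>1$ and $\tau=\tau_B>0$ by $M_B\binom1\tau=\mu^r\binom1\tau$. If $T$ is the trace of $M_B$, then $1/\log\mu_B=r/\arsinh(T/2)$. This is the number listed beside $B$ in Theorem~\ref{B}.

Let $F_0(x)=x$ and $F_i(x)=-1/(c_i+F_{i-1}(x))$. The definition of $\tau$ says that $\tau=-F_r(\tau)$. Consider the periodic expansion made of copies of $B$, with the sign $+$ between successive copies. By (\ref{rec}), at the $i$th places of the copies $\lambda_j$ tends to
$$\lambda_i^*=c_i+F_{i-1}(\tau)+F_{r-i}(\tau).$$
Let $\delta_B=\max_i1/\lambda_i^*$. Thus $\delta_{(1)}=1/\sqrt5$ and $\delta_{(2)}=1/\sqrt8$.

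\begin{proposition}\label{periodic}
For $B=(3,4,3)$ we have $\delta_B=11/\sqrt{1160}$, attained at $i=1$. For $B=k^n$ we have $\delta_B=\delta_{k,n}$, attained at $i=\lceil n/2\rceil$. The $\delta_{k,n}$ increase strictly with $n$ and tend to $1/\sqrt{k^2-4}$.
\end{proposition}

\begin{proof}
The numbers $c_i+F_{r-i}(\tau)$ and $-F_{i-1}(\tau)$ are the fixed points of the M\"obius map given by the cyclic rearrangement of the product $M_B$ starting with the $i$th factor. Hence $\lambda_i^*=\sqrt{T^2+4}/m_i$, where $m_i$ is the lower left entry of the rearranged product. For $(3,4,3)$ the $m_i$ are $11,10,11$. For $k^n$ we have $T=ku_n$ and $m_i=u_iu_{n+1-i}+u_{i-1}u_{n-i}$. With $k=2\cosh\vartheta$ and $z_n=\cosh\vartheta\cosh n\vartheta$, this gives
$$\frac{\sqrt{k^2-4}}{\lambda_i^*}=\frac{z_n-\cosh((n+1-2i)\vartheta)}{\sqrt{z_n^2-1}}.$$
This is largest at $i=\lceil n/2\rceil$, and its maximum $d_n$ tends to $1$. We have $d_n\le\sqrt{(z_n-1)/(z_n+1)}$, with equality for odd $n$. So $d_n<d_{n+1}$ for even $n$. For odd $n$, since $\sinh\vartheta>1$,
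$$d_n<1-\frac1{z_n+1}<1-\frac1{\cosh((n+1)\vartheta)}<d_{n+1}.\qedhere$$
\end{proof}

Put $L=\delta^{-1}$ and $h(x)=\frac12(x+\sqrt{x^2-4})$. For the rest of this section let $k\ge3$ and $L\ge\sqrt{(k-1)^2+4}$, and consider a finite chain \emph{all of whose members are solutions}, so that every $\lambda_j>L$. The next statement is a signed version of Tong's conjugate property \cite{T}.

\begin{proposition}\label{tong}
All $|s_j|$ and $|t_j|$ are less than $1/(k-1)$, and all digits are at least $k$.
\end{proposition}

\begin{proof}
If $m=\max(|s_{j+1}|,|t_j|)$, then $m+m^{-1}>L$ by (\ref{lam}). So $m<1/h(L)<1/(k-1)$. By (\ref{rec}), $b_j>L-2/h(L)=\sqrt{L^2-4}\ge k-1$.
\end{proof}

The key fact is that for $\delta\le\delta_B$ the word $B$ is essentially excluded, whatever digits surround it.

\begin{proposition}\label{exclude}
Let $B=k^r$ with $r\ge2$, or let $k=3$ and $B=(3,4,3)$. Suppose $\delta\le\delta_B$. Then $B$ occurs at most twice in the chain, and each occurrence has the sign $+$ on both sides. If $B=(k,k)$ or $B=(3,4,3)$, it does not occur at all.
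\end{proposition}

\begin{proof}
For $l\ge3$ the map $x\mapsto-1/(l+x)$ takes $[-\frac12,\frac12]$ into $[-\frac12,0)$ and is strictly increasing, concave and $1$-Lipschitz. The same therefore holds for $F_1,\dots,F_r$. Let $p$ be the place named in Proposition~\ref{periodic}, so that $\lambda_p^*\le L$.

Suppose $B$ occurs, at positions which we number $1,\dots,r$, and put $s=s_1$, $t=t_r$. By (\ref{rec}), $\lambda_i=c_i+F_{i-1}(s)+F_{r-i}(t)$. The function $\Lambda=c_p+F_{p-1}+F_{r-p}$ is increasing and concave, and
$$\Lambda(s)+\Lambda(t)=\lambda_p+\lambda_{r+1-p}>2\lambda_p^*=2\Lambda(\tau).$$
Hence $s+t>2\tau$. Now $\tau=1/(k+F_{r-1}(\tau))>1/k$, while $|s|,|t|<1/(k-1)<2/k$. So $s,t>0$, which is the assertion on signs.

Suppose $t\ge s$, the other case being symmetric, and let $\eta=t-\tau>0$. We show that the chain does not extend to position $r+p$. Assume that it does. We claim that for $1\le i\le p$
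\begin{equation}\label{prop}
s_{r+i}<F_{i-1}(\tau)+\eta,\qquad\frac1{|t_{r+i-1}|}<k+F_{r-i}(\tau)-\eta .
\end{equation}
As $s>\tau-\eta$, we have $s_{r+1}=-F_r(s)<\tau+\eta$. Also $1/t<1/\tau-\eta$. This is the case $i=1$. Suppose (\ref{prop}) holds for some $i<p$; in particular $B=k^r$. Then
$$b_{r+i}+t_{r+i}<k+F_{r-i}(\tau)-\eta<k.$$
By Proposition~\ref{tong} this forces $b_{r+i}=k$ and $t_{r+i}<F_{r-i}(\tau)-\eta<0$. So the next sign is $-$, and
$$s_{r+i+1}=\frac{-1}{k+s_{r+i}}<F_i(\tau)+\eta,\qquad\frac1{|t_{r+i}|}<\frac1{|F_{r-i}(\tau)|}-\eta=k+F_{r-i-1}(\tau)-\eta.$$
This proves the claim. Adding the inequalities (\ref{prop}) for $i=p$ and using (\ref{lam}), we get $\lambda_{r+p}<\lambda_p^*\le L$, a contradiction.

Position $r$ carries a digit, so the chain does extend to $r+1$. Thus there is no occurrence when $p=1$. In general, distinct occurrences are disjoint because of the signs, and each has fewer than $r$ digits on one of its sides. Hence there are at most two.
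\end{proof}

\section{Growth along chains of solutions}

In this section $\delta\le1/\sqrt8$ is the right endpoint of an interval in Theorem~\ref{B}, $B$ is the word in that row, and $k$ is its first digit. Then $L\ge\sqrt{(k-1)^2+4}$. Let $\omega=h(k)$. We put $\mu=\mu_B$ and $\tau=\tau_B$ if $B$ is finite, and $\mu=\omega$ if $B=k^\infty$. Let $\Theta=0.87$ if $k=3$, and $\Theta=0.8$ if $k\ge4$.

\begin{proposition}\label{growth}
If $v_0,\dots,v_{m+1}$ is a chain of solutions, $m\ge0$, then
$$|\det(v_0,v_{m+1})|\ge\Theta\mu^m.$$
\end{proposition}

\begin{proof}
The left side is the continuant $K_m$, where $K_{-1}=0$, $K_0=1$ and $K_j=b_jK_{j-1}+\epsilon_jK_{j-2}$. The sign $\epsilon_1$ plays no role and we take it to be $+$. As all digits are at least $k$, we have $0\le K_{j-1}/K_j<1/\omega$. This settles the case $B=k^\infty$.

For finite $B$ we also have $\tau<1/\omega$. Put $P_j=K_j+\tau K_{j-1}$. Then $P_0=1$ and
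\begin{equation}\label{KP}
K_m\ge P_m/(1+\omega^{-2})=(\omega/k)P_m .
\end{equation}
We shall cut the digits into words, called pieces. For a piece at positions $j+1,\dots,j+r$, put $z=K_{j-1}/K_j$ and $\Gamma=P_{j+r}/K_j$. We aim to show that
\begin{equation}\label{goal}
\Gamma\ge\mu^r(1+z\tau),
\end{equation}
that is, $P_{j+r}\ge\mu^rP_j$. If this holds for all pieces, then $K_m\ge(\omega/k)\mu^m$ by (\ref{KP}).

\medskip
\noindent\emph{Case 1: $k\ge4$ and $B=k^n$.} Here $\delta\le\delta_{k,n+1}$; for $B=(4,4)$ note that $\delta_{4,3}=17/\sqrt{3604}>1/\sqrt{13}$.

We first record two estimates for $n\ge2$. From $\mu^n-\mu^{-n}=ku_n\in[k^2,k^n]$ we get
\begin{equation}\label{mu}
\mu\le k(1+k^{-4})^{1/2}\le k+\tfrac12k^{-3}\qquad(n\ge2).
\end{equation}
So $\mu-\omega<2/\omega$ and $z(\mu\tau-1)<2\omega^{-3}$, whence
\begin{equation}\label{mu2}
\mu(1+z\tau)<k+z+3\omega^{-3}\qquad(n\ge2).
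\end{equation}

Consider first any signed string of digits $\ge k$ in which the word $k^{n+1}$ does not occur. Cut it at each sign $+$ and before each digit greater than $k$. For a piece put $x=b_{j+1}-k+\epsilon_{j+1}z\ge0$. Then $K_{j+i}=K_j(u_{i+1}+xu_i)$ for $0\le i\le r$, and so
$$\Gamma=\Gamma(r)=u_{r+1}+(x+\tau)u_r+x\tau u_{r-1}.$$
This has the form $A_1\omega^r-A_2\omega^{-r}$ with $A_1,A_2>0$, so $\log\Gamma(r)$ is concave for $r\ge1$. It therefore suffices to check (\ref{goal}) at the extreme values of $r$. By the definition of $\mu$ and $\tau$,
$$\Gamma(1)=k+x+\tau,\quad\Gamma(n)=\mu^n(1+x\tau),\quad\Gamma(n+1)=\mu^n(k+x-\tau).$$

If the piece begins with $k$, then $x=z$ and $1\le r\le n$. For $r=n$ equality holds in (\ref{goal}). For $r=1<n$ we use (\ref{mu2}) and $\tau>1/k>3\omega^{-3}$.

If the piece begins with a larger digit, then $x\ge1-z$ and $1\le r\le n+1$. Both extreme cases follow from
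\begin{equation}\label{heavy}
k+1-z-\tau\ge\mu(1+z\tau).
\end{equation}
For $n\ge2$ this follows from (\ref{mu2}), since $3\omega^{-1}+3\omega^{-3}<1$. For $n=1$ we have $\mu=k+\tau=1/\tau$, and (\ref{heavy}) reads $z+\tau\le\frac12$. This is clear for $k\ge5$, as then $\omega>4$. For $k=4$ it reads $z\le z^*:=\frac52-\sqrt5$. We have $z^*>\frac14$ and
$$z^*=\frac1{4-1/(5-z^*)}.$$
The pieces are $(4)$ preceded by $+$, or $(l)$ or $(l,4)$ with $l\ge5$. Hence the inequality $z\le z^*$, true for the first piece, passes from each piece to the next.

Thus $K_m\ge(\omega/k)\mu^m>0.9\mu^m$ for strings not containing $k^{n+1}$. If our chain contains $k^{n+1}$, then by Proposition~\ref{exclude} we have $n\ge2$ and there are at most two occurrences, each bounded by signs $+$. Now $K_m$ is the upper left entry of the product of the nonnegative matrices $M_W$, where $W$ runs over the words between successive signs $+$. Also $M_{k^{n+1}}\ge\omega M_{k^n}$ entrywise. So deleting a digit from an occurrence divides $K_m$ by at least $\omega$. Doing so for each occurrence and using (\ref{mu}), we get
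$$K_m\ge(\omega/k)^3(1+k^{-4})^{-1}\mu^m\ge0.8\mu^m .$$

\medskip
\noindent\emph{Case 2: $k=3$.} Cut at the signs $+$ only. For a piece $W=(w_1,\dots,w_r)$ we have $\Gamma=(1,z)M_W\binom1\tau$. This is the continuant of the word obtained from $W$ by adding $z$ to its first digit and $\tau$ to its last. It is increasing in each digit, and equality holds in (\ref{goal}) for $W=B$.

We simplify $W$ by two operations. In each, we expand the continuant about the digits concerned. The parts to their left and right enter through quotients $z',z''$ of successive continuants, which lie in $[-0.4,0.4]$. (If there is no digit to the right, $z''=-\tau$. Otherwise the quotients are positive.)

Suppose $W$ has an inner digit $3$, at position $i$. Then $3-|s_i|-|t_i|>\sqrt8$, so $b_{i+1}+t_{i+1}=1/|t_i|>3+\sqrt8$, and $l=b_{i+1}\ge6$. Replacing $(3,l)$ by $(4,4)$ decreases $\Gamma$, since
$$(3-z')(l-z'')-(4-z')(4-z'')\ge2-2z'+z''>0.$$
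We may thus assume that all inner digits are at least $4$. Deleting an inner digit $l$ then divides $\Gamma$ by
$$\frac{l-z'-z''}{1-z'z''}\ge3.5>\mu\qquad(0\le z',z''\le0.4).$$
So it is enough to prove (\ref{goal}) after deleting inner digits and lowering digits.

By Proposition~\ref{exclude}, $W\ne(3,3)$ if $B=(3,4,3)$, and $W\ne(3,3),(3,4,3)$ if $B=(3)$. The first operation does not create these words. Hence $W$ reduces either to $B$ or to a word in the last column below.
$$\begin{array}{c|c|c|l}
B&\mu&\tau&\text{remaining words}\\\hline
(3,3)&3.018\ldots&0.369\ldots&(3)\\
(3,4,3)&3.240\ldots&0.366\ldots&(3),\ (3,4),\ (4,3)\\
(3)&3.302\ldots&0.302\ldots&(3,4),\ (4,3),\ (3,5,3),\ (3,4,4,3)
\end{array}$$
In these cases we have the following bounds.
$$\begin{array}{c|c|c}
W&\Gamma\text{ is at least}&\mu^r(1+z\tau)\text{ is at most}\\\hline
(3)&3.36+z&3.25+1.19z\\
(3,4),\ (4,3)&11.9+3z&11+4z\\
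(3,5,3)&39+14z&37+11z\\
(3,4,4,3)&124+41z&119+37z
\end{array}$$
As $0\le z<0.4$, (\ref{goal}) follows. Hence $K_m\ge(\omega/3)\mu^m\ge0.87\mu^m$.
\end{proof}

\section{Solutions of quadratic inequalities: the optimal constant}

\begin{proposition}\label{upper}
With $\delta$ and $\mu$ as in \S4, $N(\rho)\le\log\rho/\log\mu+O(1)$.
\end{proposition}

\begin{proof}
We may assume there are infinitely many solutions. List them as $v_0,v_1,\dots$ with $x_j=X(v_j)$ increasing, and put $y_j=Y(v_j)$. By Proposition~\ref{reduce}(ii), $x_j$ increases strictly and $|y_j|$ decreases strictly. Let $\sigma_j=\sqrt{x_j/|y_j|}$. For $i<j$,
$$|\det(v_i,v_j)|\le x_j|y_i|+x_i|y_j|<\delta(\sigma_j/\sigma_i+\sigma_i/\sigma_j).$$
Therefore
\begin{equation}\label{sigma}
\sigma_j/\sigma_i\ge h(L|\det(v_i,v_j)|)\ge h(L)\,|\det(v_i,v_j)| .
\end{equation}

We next check that
\begin{equation}\label{slack}
\Theta\,h(L)\,h(2L)\ge\mu^2 .
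\end{equation}
With $\nu_k=\frac12(k+\sqrt{k^2+4})$ we have $\mu\le\nu_k$ and $h(L)\ge\nu_{k-1}$. For $k\ge5$ the left side of (\ref{slack}) is at least $1.6\nu_{k-1}^2$, and $\nu_k/\nu_{k-1}\le\frac54$. For $k=4$ it exceeds $18.6>\nu_4^2$, as $L\ge\sqrt{13}$. For $k=3$ it exceeds $11.4>\nu_3^2$, as $L\ge\sqrt8$.

Split $v_0,\dots,v_J$ into maximal chains of consecutive terms. If $v_i,\dots,v_j$ is one of them, other than the last, then $|\det(v_j,v_{j+1})|\ge2$. If $j>i$, then (\ref{sigma}), (\ref{slack}) and Proposition~\ref{growth} give
$$\sigma_{j+1}/\sigma_i\ge\Theta\mu^{j-i-1}h(L)h(2L)\ge\mu^{j+1-i}.$$
If $j=i$ the same conclusion holds, as $h(2L)\ge\mu$ by (\ref{slack}). For the last chain we have $\sigma_J/\sigma_i\gg\mu^{J-i}$. Thus $\sigma_J\gg\mu^J$.

Finally $1\le|\det(v_J,v_{J+1})|\le2x_{J+1}|y_J|$, so $\sigma_J^2\le2x_{J+1}^2$. Hence $x_{J+1}\gg\mu^J$, as required.
\end{proof}

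\begin{proposition}\label{hurwitz}
For $\delta=1/\sqrt5$, $N(\rho)\le\log\rho/\log(1+\sqrt2)+O(1)$.
\end{proposition}

\begin{proof}
We work in the regular chain. If $b_j=1$, then $\lambda_j-\sqrt5=(s_j-g)+(t_j-g)$. The map $x\mapsto1/(1+x)$ reverses the sign of $x-g$ and contracts its absolute value. If the digits are eventually all $1$, then eventually $t_j=g$ and no two successive $v_j$ are solutions. The assertion then follows from $x_j\gg g^{-j}$ and $g^{-2}>1+\sqrt2$.

Otherwise consider a string of $1$'s between two larger digits, and number its positions $1,\dots,m$. Then $s_1,t_m<\frac12<g$. So $s_i>g$ exactly when $i$ is even, and $t_i>g$ exactly when $m-i$ is odd. As $|s_i-g|$ decreases and $|t_i-g|$ increases, there is $i_0\in[0,m]$ such that $|s_i-g|\ge|t_i-g|$ exactly for $i\le i_0$. A solution at $i\le i_0$ has $i$ even, and we pair $i$ with $i-1$. A solution at $i>i_0$ has $m-i$ odd, and we pair $i$ with $i+1$. These pairs are disjoint and lie in the string.

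Now $x_{j+1}$ is at least a constant times the continuant of the digits up to $j$. Deleting the unpaired $1$'s does not increase this continuant. Moreover $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)^2$ and $\left(\begin{smallmatrix}l&1\\1&0\end{smallmatrix}\right)$, $l\ge2$, are entrywise at least $\left(\begin{smallmatrix}2&1\\1&0\end{smallmatrix}\right)$. So if there are $J$ solutions up to position $j$, then $x_{j+1}\gg(1+\sqrt2)^J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Since $N(\rho)$ is nondecreasing in $\delta$, the upper bound need only be proved at the right endpoints. Propositions \ref{upper} and \ref{hurwitz} cover all of these except $\frac12$. There it follows from Proposition~\ref{conv}, as $x_j\gg g^{-j}$ in the regular chain.

In a row with a finite word $B$ the left endpoint is $\delta_B$, by Proposition~\ref{periodic}. Let $\xi$ have the periodic expansion of \S3. (For $B=(1)$ this is a regular expansion, and otherwise a Hurwitz expansion.) Then $x_j\asymp\mu_B^j$, and for $\delta>\delta_B$ all $v_j$ with $j$ large are solutions. So the bound is attained.

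For $B=k^\infty$ take $\xi=\omega$, for which all digits are $k$ and all signs are $-$. Then $y_j=A_0\omega^{-j}$ and $x_j=A_1\omega^j+A_2\omega^{-j}$ with $A_1>0$, and $\lambda_j\to\sqrt{k^2-4}$. Adding a multiple of $Y$ to $X$ we can make $A_2<0$. For the resulting form, $|Q(v_j)|<|A_0|A_1=1/\sqrt{k^2-4}$ for all large $j$. So the bound is attained on the whole closed interval.
\end{proof}

\section{Solutions of quadratic inequalities: large $\delta$}

Let $\delta\ge\frac13$. For real $m\ge0$ put
$$R(m)=\sum_{1\le i\le m}\frac{\varphi(i)}i-\frac6{\pi^2}m.$$
M\"obius inversion gives the standard bound $R(m)\ll\log(2+m)$.

\begin{proposition}\label{parts}
Let $F$ be continuous on $[0,\infty)$, with at most $J$ intervals of monotonicity. Suppose $|F(m)|\le E\min(1,T/m)$, where $T\ge\frac12$. Then $\int_0^\infty F\,dR\ll JE\log(2+T)$.
\end{proposition}

\begin{proof}
Integrate by parts. The variation of $F$ is $O(JE)$ on $[0,T]$, and $O(JE2^{-i})$ on $[2^iT,2^{i+1}T]$.
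\end{proof}

As $U\to\infty$ we have $\int_0^U\psi_u=4\log U+2\log u+2+o(1)$ and, classically,
$$\sum_{m\le U}\frac{\varphi(m)}{m^2}=\frac6{\pi^2}\Big(\log U+\gamma-\frac{\zeta'(2)}{\zeta(2)}\Big)+o(1).$$
It follows that
\begin{equation}\label{Psi}
\Psi(u)=\int_0^\infty\psi_u\,dR .
\end{equation}
The function $\psi_u$ is unimodal and $0\le\psi_u(m)\le\min(\sqrt{8u},8/m)$. So Proposition~\ref{parts} gives
\begin{equation}\label{small}
\Psi(u)\ll\sqrt u\log(2+1/u)\qquad(u\le4).
\end{equation}
For $u\ge4$ the differences $\psi_u(m)-4/m$, $m\ge1$, are positive and decrease with $u$. Hence the continuous function $\Psi$ attains a maximum $\Psi^*$. Since $2\gamma-2\zeta'(2)/\zeta(2)-1=1.294\ldots$,
$$\Psi^*\ge\Psi(4)\ge\tfrac{12}{\pi^2}(1.294-\log4)+4(\sqrt2-1)>\tfrac32 .$$

Let $W_\lambda(m)$ be the measure of $\{z\in\mathbb R\mid|z(m-z/\lambda)|<\delta\}$. Completing the square, $W_\lambda=\delta\psi_{\lambda/\delta}$; in particular $W_\lambda(m)\le8\delta/m$. We can also write $W_\lambda(m)=\lambda V(4\delta/\lambda)$, where $V(S)=\sqrt{m^2+S}-\sqrt{\max(m^2-S,0)}$. As $V(0)=0$ and $|V(S)-V(S')|\le2\sqrt{|S-S'|}$, we get
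\begin{equation}\label{holder}
|W_\lambda(m)-W_{\lambda'}(m)|\ll\sqrt\delta\qquad(\lambda,\lambda'\ge1,\ |\lambda-\lambda'|\le2).
\end{equation}

Consider the Hurwitz chain, and let $N_j=N(\sqrt\delta\,x_{j+1})-N(\sqrt\delta\,x_j)$.

\begin{proposition}\label{window}
For all large $j$, $N_j$ is bounded in terms of $\delta$ and, with an absolute implied constant,
$$N_j=\frac{12\delta}{\pi^2}\log\frac{x_{j+1}}{x_j}+\delta\Psi\Big(\frac{b_j}\delta\Big)+O\big(\sqrt\delta\log(2+\delta)\big).$$
\end{proposition}

\begin{proof}
By (\ref{rec}) and (\ref{ratio}), for large $j$ both $\lambda=\lambda_j$ and $x_{j+1}/x_j$ lie in $[b_j/2,2b_j]$. Put $Z_0=\sqrt\delta$ and $Z_1=\sqrt\delta\,x_{j+1}/x_j$. For $w\in\mathbb Z^2$ let $z=X(w)/x_j$ and $m=\pm\det(v_j,w)$, the sign being fixed so that $|Q(w)|=|z(m-z/\lambda)|$.

Identifying $w$ with $-w$, we see that $N_j$ differs by at most $1$ from the number of primitive $w$ with $m\ge1$ and
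\begin{equation}\label{set}
Z_0<|z|\le Z_1,\qquad|z(m-z/\lambda)|<\delta .
\end{equation}
For real $m\ge0$ let $H(m)$ be the measure of the set of $z$ satisfying (\ref{set}). This set is a union of boundedly many intervals. It is empty for $m>5\sqrt\delta$, since $Z_1/\lambda+\delta/Z_0\le5\sqrt\delta$. By Fubini's theorem $\int_0^\infty H=2\delta\log(Z_1/Z_0)$.

The integral vectors with a given $m\ge1$ are $\pm mv_{j+1}+iv_j$, $i\in\mathbb Z$, with a fixed sign. Their values of $z$ are spaced by $1$, and they are primitive exactly when $\gcd(i,m)=1$. Hence the number satisfying (\ref{set}) which are primitive is $H(m)\varphi(m)/m$, up to a constant times the number of divisors of $m$. Summing over $m\le5\sqrt\delta$, we find that $N_j$ is bounded in terms of $\delta$ (as $H(m)\le8\delta/m$) and that
$$N_j=\frac{12\delta}{\pi^2}\log\frac{x_{j+1}}{x_j}+\int_0^\infty H\,dR+O\big(\sqrt\delta\log(2+\delta)\big).$$

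A point $z$ counted in $W_\lambda(m)$ but not in $H(m)$ has either $|z|\le\sqrt\delta$ or $|z-\lambda m|<\delta\lambda/Z_1\le4\sqrt\delta$. So $0\le W_\lambda-H\le10\sqrt\delta$. By (\ref{holder}), the continuous function $F=H-W_{b_j}$ therefore satisfies $|F(m)|\ll\min(\sqrt\delta,\delta/m)$. It belongs to a fixed semialgebraic family, with parameters $\lambda,b_j,\delta,Z_0,Z_1$, so its number of intervals of monotonicity is absolutely bounded. Proposition~\ref{parts} and (\ref{Psi}) now give the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
We have $x_{n+1}\asymp q_n$, and $N_{n+1}$ is bounded. So for $q_n\le\rho<q_{n+1}$, Proposition~\ref{reduce} gives $\#G(\rho)=N(\sqrt\delta\,x_{n+1})+O(1)$. Summing Proposition~\ref{window} over $j\le n$ proves the first assertion.

Let $\delta$ be large. We claim that, uniformly for integers $l\ge2$,
$$\frac{\Psi(l/\delta)}{\ell^-(l)}\le\frac{\Psi^*}{\log\delta}+O\Big(\frac1{\log^2\delta}\Big).$$
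For $l\ge\delta$ this holds since $\ell^-(l)\ge\log\delta-1$. For $l<\sqrt\delta$ it follows from (\ref{small}). For $\sqrt\delta\le l<\delta$ and $u=l/\delta$ we have
$$\frac1{\ell^-(l)}=\frac1{\log\delta}+O\Big(\frac{1+|\log u|}{\log^2\delta}\Big),$$
and $\Psi(u)(1+|\log u|)$ is bounded by (\ref{small}). This proves the claim. By Proposition~\ref{denom}, $n\ll\sum_{j\le n}\ell^-(|a_j|)\le\log q_n\le\log\rho$. The first assertion now gives the upper bound for $C(\delta)$.

For the lower bound let $\Psi(u^*)=\Psi^*$, and take all $a_j$ equal to $l=\lceil u^*\delta\rceil$. Then $\frac1n\log q_n\to\ell^-(l)=\log\delta+O(1)$. By (\ref{holder}) and Proposition~\ref{parts}, applied to $W_l-W_{u^*\delta}$, we have $\delta\Psi(l/\delta)=\delta\Psi^*+O(\sqrt\delta\log\delta)$. The first assertion gives the matching lower bound.
\end{proof}

\end{document}
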